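# A short proof of the sharp bound for decomposing graphs into edges and triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumenthal, Lidický, Pehova, Pfender, Pikhurko and Volec determined, for large $n$, which $n$-vertex graphs are the most expensive to decompose into edges and triangles. We give a short, computer-free proof of their theorem, including all extremal graphs. It uses no flag algebras, no removal lemma, no Erdős–Simonovits stability, and not Győri's theorem on edge-disjoint triangles.

## 1. Introduction

Decompose the edges of a graph $G$ into single edges, costing 2 each, and triangles, costing 3 each. Let $\pi(G)$ be the least possible total cost; this is $\pi_3(G)$ in [3]. The graph $T_n=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ has $\pi(T_n)=\lfloor n^2/2\rfloor$.

**Theorem 1.** *For all sufficiently large $n$, every $n$-vertex graph $G$ other than $K_n$ and $T_n$ has $\pi(G)<\lfloor n^2/2\rfloor$. The maximum of $\pi$ and the graphs attaining it are as follows.*

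| $n \bmod 6$ | maximum | extremal graphs |
|---|---|---|
| $0,2$ | $n^2/2$ | $T_n$ and $K_n$ |
| $1,3,5$ | $(n^2-1)/2$ | $T_n$ |
| $4$ | $n^2/2+1$ | $K_n$ |

The table is the main theorem of [3] (Theorem 5 there). The first sentence says slightly more when $n\equiv4\pmod 6$.

### Previous results

Győri and Tuza [7] proved $\pi(G)\le 9n^2/16$. Král', Lidický, Martins and Pehova [9] proved $\pi(G)\le(1/2+o(1))n^2$ by a flag algebra computation, on which the exact result [3] is built. Balogh and Wigal [1] later proved a conjecture of Győri on packing cliques. As I recall it, their argument uses symmetrisation and recovers the asymptotic bound without a computer, but does not give the exact result. I know of no proof of the exact theorem other than [3], although I could not search the literature.

### What is new

The contribution is the proof, which has three steps.

1. **Section 2** deletes the two ends of an edge of dual weight zero. This gives the asymptotic bound and all the stability we need in a few lines. It replaces the flag algebra certificate, the analysis of its kernel, the induced removal lemma and the Erdős–Simonovits theorem. No symmetrisation is needed either.
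2. **Section 3** treats nearly complete graphs with one greedy estimate that needs no minimum degree assumption. It replaces Lemmas 12 and 13 of [3] and their case analysis.
3. **Section 4** treats all remaining graphs by deleting a vertex of minimum degree. It replaces the appeal to Győri's theorem [6].

Section 5, which is not needed for Theorem 1, deduces the extension in [3] to arbitrary triangle costs.

Several ideas are borrowed. The complementary slackness dichotomy appears in Krivelevich's work on Tuza's conjecture [10]. Deleting both ends of an edge is the classical induction for Mantel's theorem. Deleting a vertex together with a matching in its neighbourhood goes back to Erdős, Goodman and Pósa [5]. Section 3 follows the plan of [3]: remove low-degree vertices, then repair divisibility.

### Notation and tools

For an $n$-vertex graph $G$, write:

- $e=e(G)$ for the number of edges, and $m=m(G)=\binom n2-e$ for the number of non-edges;
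- $s=s(G)$ for the number of *odd vertices*, meaning vertices of odd degree;
- $\nu=\nu(G)$ for the maximum number of edge-disjoint triangles;
- $\lambda=\lambda(G)=e-3\nu$ for the number of edges left uncovered by a maximum triangle packing.

Then
$$\pi(G)=2e-3\nu=\binom n2+\lambda-m. \tag{1}$$
Removing triangles preserves degree parities, so
$$\lambda\ge s/2,\qquad \lambda\equiv e\pmod 3. \tag{2}$$

A *fractional packing* gives nonnegative weights to the triangles so that the total weight on each edge, its *load*, is at most 1. Let $\nu^*(G)$ be the maximum total weight. A *fractional cover* gives nonnegative weights to the edges so that each triangle has weight at least 1. By linear programming duality, the minimum weight of a fractional cover is $\nu^*(G)$.

We quote two general theorems. Both are also used in [3], and we use no result of [1], [3] or [9].

**Theorem A** (Haxell and Rödl [8]). *Uniformly over $n$-vertex graphs, $\nu^*(G)-\nu(G)=o(n^2)$.*

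**Theorem B** (Barber, Kühn, Lo and Osthus [2], with Dross [4]). *For large $n$, an $n$-vertex graph with minimum degree at least $0.95n$ decomposes into triangles if all its degrees are even and its number of edges is divisible by 3.*

## 2. Deleting an edge of weight zero

Define the *deficit* of an $n$-vertex graph by
$$D(G)=n^2/2-2e(G)+3\nu^*(G).$$
By (1) and Theorem A,
$$\pi(G)= n^2/2-D(G)+o(n^2). \tag{3}$$

**Lemma 2.** *Either $D(G)\ge m(G)$, or $G$ has an edge $uv$ such that*
$$D(G)\ge D(G-u-v)+|N(u)\cap N(v)|.$$

*Proof.* Take an optimal fractional packing and an optimal fractional cover $w$. If every edge has load 1, then $3\nu^*=e$, so $D(G)=n^2/2-e\ge m$.

Otherwise, complementary slackness gives an edge $uv$ with $w(uv)=0$. Put $c=|N(u)\cap N(v)|$. Each common neighbour $z$ satisfies $w(uz)+w(vz)\ge1$, and $w$ restricts to a fractional cover of $G-u-v$. Hence
$$\nu^*(G)\ge\nu^*(G-u-v)+c.$$
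At most $n-1+c$ edges meet $\{u,v\}$, and $n^2/2-(n-2)^2/2=2n-2$. Therefore
$$D(G)-D(G-u-v)\ge(2n-2)-2(n-1+c)+3c=c.\qquad\square$$

**Corollary 3.** *Every graph has $D(G)\ge0$. If $G$ has minimum degree at least $3n/5$, then $D(G)\ge m(G)/100$.*

*Proof.* Delete pairs of vertices as in Lemma 2 until the remaining graph $G^*$ satisfies the first alternative. This happens at the latest when no edges remain. Suppose $t\le n/2$ pairs were deleted, and that they had $c_0,\dots,c_{t-1}$ common neighbours at the times of their deletion. Then
$$D(G)\ge m(G^*)+c_0+\dots+c_{t-1}\ge0.$$

Now suppose the minimum degree is at least $3n/5$. Then $c_i\ge n/5-2i$, which is at least $n/10$ for $0\le i<t/10$. Thus $D(G)\ge m(G^*)+tn/100$. Each vertex lies in at most $2n/5$ non-edges, so $m(G)\le m(G^*)+tn$. The claim follows. $\square$

By (3), the first assertion already gives the asymptotic theorem of [9].

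## 3. Nearly complete graphs

**Lemma 4.** *For every $\eta\in(0,1]$ there are $\varepsilon,C>0$ such that, for large $n$, every $n$-vertex graph $G$ with $m\le\varepsilon n^2$ satisfies*
$$\lambda\le s/2+\eta m+C.$$

*Proof.* Let $U$ be the set of vertices lying in at least $n/100$ non-edges, so $|U|\le200m/n$. Put $a=1+15\sqrt m$. Choose $\varepsilon$ small enough that $|U|+a\le\eta n/800$ for large $n$.

*Removing $U$.* Start with $H=G-U$. For each $u\in U$ in turn, choose a maximal matching in the current graph $H[N_G(u)\setminus U]$. Pack the triangles that this matching forms with $u$, and delete its edges from $H$.

The final graph $H$ has minimum degree at least $0.99n-1-2|U|\ge0.98n$. It has at most $m+|U|n/2\le101m$ non-edges, so its independent sets have size at most $a$.

For each $u\in U$, the vertices of $N_G(u)\setminus U$ missed by its matching are independent in $H$. So the number $r$ of uncovered edges meeting $U$ satisfies
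$$r\le|U|(|U|+a)\le\eta m/4.$$
Each of these edges has at most one end in $H$, so $s(H)\le s+r$.

*Repairing divisibility.* Take a maximal matching among the odd vertices of $H$. The unmatched odd vertices are independent, so there are at most $a$ of them. Pair them up, and join the pairs by paths of length two with distinct midpoints. This is possible because any two vertices of $H$ have at least $0.96n>a$ common neighbours.

The matching and the paths are edge-disjoint. Together they have at most $(s(H)+a)/2$ edges and maximum degree at most 3. Delete these edges, making all degrees even. If necessary, also delete a 4-cycle or a 5-cycle to make the number of edges divisible by 3. Such a cycle is found by closing a short path through a common neighbour of its ends.

The remaining graph has minimum degree at least $0.98n-5$, so Theorem B decomposes it into triangles. Hence
$$\lambda\le r+\frac{s+r+a}2+5\le\frac s2+\frac{3\eta m}8+8\sqrt m+6\le \frac s2+\eta m+C$$
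for a suitable $C=C(\eta)$. $\square$

**Corollary 5.** *There is $\varepsilon>0$ such that the following hold for large $n$.*

*(a) If $m(G)\le\varepsilon n^2$ and $\pi(G)\ge\lfloor n^2/2\rfloor$, then $n$ is even and $G=K_n$.*

*(b) $\pi(K_n)=n^2/2$ for $n\equiv0,2\pmod6$, and $\pi(K_n)=n^2/2+1$ for $n\equiv4\pmod 6$.*

*Proof.* Take $\varepsilon$ and $C$ from Lemma 4 with $\eta=1/2$. For $G$ as in (a), equation (1) gives
$$m+\lfloor n/2\rfloor\le\lambda\le s/2+m/2+C.$$
Since $s/2\le\lfloor n/2\rfloor$, we get $m\le2C$. If $n$ were odd, every odd vertex would lie in a non-edge. Then $s\le2m$ and the right-hand side would be bounded, which is impossible for large $n$. So $n$ is even.

We now compute $\pi(G)$ for every graph with $n$ even and $m\le2C$. Choose $j\in\{0,1,2\}$ with
$$j\equiv e-\frac s2=\frac{n(n-2)}2-m+\frac{n-s}2\pmod3. \tag{4}$$
All but at most $4C$ vertices have degree $n-1$, which is odd. We can therefore partition the odd vertices into a star with $2j+1$ edges and a matching, both in $G$. Delete these $s/2+j$ edges and apply Theorem B. Together with (2), this shows that $\lambda=s/2+j$. By (1),
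$$\pi(G)=\frac{n^2}2+j-m-\frac{n-s}2. \tag{5}$$

Modulo 3, the number $n(n-2)/2$ is $0$ for $n\equiv0,2\pmod6$ and $1$ for $n\equiv4\pmod 6$. Taking $m=0$ and $s=n$ proves (b).

To finish (a), suppose $m\ge1$ and $\pi(G)\ge n^2/2$. By (5), $m+(n-s)/2\le j\le2$. With one or two non-edges, at least two vertices have the even degree $n-2$, so $n-s\ge2$. This forces $m=1$, $n-s=2$ and $j=2$. But then (4) gives $j\equiv n(n-2)/2\not\equiv2\pmod 3$, a contradiction. $\square$

## 4. Proof of Theorem 1

For an $n$-vertex graph put $g(G)=\pi(G)-n^2/2$. Call $G$ *bad* if $G\notin\{K_n,T_n\}$ and $\pi(G)\ge\lfloor n^2/2\rfloor$. The last inequality is equivalent to $g(G)\ge-1/2$.

**Lemma 6.** *There is $n_1$ such that for every bad graph $G$ on $n\ge n_1$ vertices there is a bad graph $G'$ on $n-1$ vertices with $g(G')\ge g(G)+1/2$.*

*Proof.* By Corollary 5, $m(G)>\varepsilon n^2$. Let $v$ be a vertex of minimum degree $d$. Then
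$$d<3n/5,$$
since otherwise Corollary 3 and (3) would give $g(G)\le-\varepsilon n^2/100+o(n^2)$.

Let $M$ be a maximum matching in $H=G[N(v)]$, and put $\mu=|M|$. Obtain $G'$ from $G$ by deleting $v$ and the edges of $M$. The deleted edges form $\mu$ triangles and $d-2\mu$ single edges, so
$$\pi(G)\le\pi(G')+2d-\mu. \tag{6}$$

**Case 1: $2d-\mu\le n-1$.** By (6), $g(G')\ge g(G)+1/2\ge0$. Also $G'\ne K_{n-1}$, because $m(G)>\varepsilon n^2>n$. It remains to exclude $G'=T_{n-1}$.

If $G'=T_{n-1}$, then $g(G')\le0$, so equality holds throughout. Thus $n$ is odd and $2d-\mu=n-1$. A vertex of $G'$ not adjacent to $v$ has degree $(n-1)/2$ in both $G'$ and $G$. Hence $d\le(n-1)/2$, which forces $\mu=0$ and $d=(n-1)/2$. So $N(v)$ is an independent set of size $(n-1)/2$ in $G'=G-v$, and must be one of its two sides. This gives $G=T_n$, a contradiction. Therefore $G'$ is bad.

**Case 2: $\mu\le2d-n$.** We show that this case cannot occur, by finding a large independent set.

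The graph $H$ has minimum degree at least $2d-n\ge\mu$. The set $Z$ of its unmatched vertices is independent, and
$$|Z|=d-2\mu\ge2n-3d>n/5\ge3.$$

Take distinct $z,z'\in Z$. Since $M$ is maximum, there are no two disjoint edges between $\{z,z'\}$ and the ends of an edge of $M$. So $z$ and $z'$ together send at most two edges to each edge of $M$. Their degrees in $H$ sum to at least $2\mu$, so they send exactly two.

This holds for every pair in $Z$, and $|Z|\ge3$. Consequently every vertex of $Z$ is adjacent to exactly one end of each edge of $M$. It is the same end for all of $Z$, as otherwise we would have two disjoint edges as above. Write $M=\{x_1y_1,\dots,x_\mu y_\mu\}$, where the $x_i$ are these ends.

The set $I=Z\cup\{y_1,\dots,y_\mu\}$ is independent, because an edge $y_iy_k$ would give an augmenting path $z\,x_i\,y_i\,y_k\,x_k\,z'$. Its size is $d-\mu\ge n-d$. Since $G$ has minimum degree $d$, it follows that $|I|=n-d\le d$, and that $I$ is completely joined to the set $B$ of the other $d$ vertices.

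Label $B$ by $\mathbb Z_d$ and colour each edge $xy$ of $G[B]$ by $x+y$. This splits the $b$ edges of $G[B]$ into $d$ matchings. Assign the $n-d$ largest matchings to distinct vertices of $I$. We obtain at least $\frac{n-d}{d}\,b$ edge-disjoint triangles. Since $\frac{n-d}d>\frac23$,
$$\pi(G)\le2d(n-d)+\Bigl(2-\frac{3(n-d)}d\Bigr)b\le2d(n-d)\le\lfloor n^2/2\rfloor.$$
Equality throughout requires $b=0$ and $d(n-d)=\lfloor n^2/4\rfloor$, that is, $G=T_n$. So $G$ is not bad, a contradiction. $\square$

Suppose now that there is a bad graph on $n>n_1^2$ vertices. Applying Lemma 6 repeatedly gives a graph $F$ on $n_1$ vertices with
$$\frac{n-n_1-1}2\le g(F)\le2\binom{n_1}2-\frac{n_1^2}2=\frac{n_1^2-2n_1}2,$$
which is impossible. This proves the first assertion of Theorem 1. The table follows from Corollary 5 and $\pi(T_n)=\lfloor n^2/2\rfloor$. $\blacksquare$

## 5. Other triangle costs

Define $\pi^\alpha$ like $\pi$, but with triangles costing $\alpha$. Let $K_n^-$ be $K_n$ minus one edge, and let $K_n^=$ be $K_n$ minus two disjoint edges. The following is Theorem 7 of [3].

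**Theorem 7.** *Fix a real $\alpha\neq3$. For large $n$, the $n$-vertex graphs maximising $\pi^\alpha$ are exactly:*

- *$T_n$, if $\alpha<3$;*
- *$K_n^=$, if $3<\alpha<4$ and $n\equiv1,3\pmod6$;*
- *$K_n$, $K_n^-$ and $K_n^=$, if $\alpha=4$ and $n\equiv1,3\pmod 6$;*
- *$K_n$, in all other cases.*

*Proof.* For $\alpha\ge6$ we have $\pi^\alpha=2e$, and the claim is clear. For $\alpha<6$ we have $\pi^\alpha=\pi+(\alpha-3)\nu$. If $\alpha<3$, Theorem 1 leaves only $T_n$ and $K_n$ as candidates, and $K_n$ loses because $\nu(K_n)\to\infty$.

Let $3<\alpha<6$ and put $\beta=\alpha/(6-\alpha)>1$. Then
$$\pi^\alpha=\frac\alpha3\binom n2+\frac{6-\alpha}3\,h,\qquad\text{where } h=\lambda-\beta m.$$
For even $n$, Theorem 1 says that $K_n$ maximises $\lambda-m$, so it is the unique maximiser of $h$.

Let $n$ be odd, so that $s\le2m$. A maximiser has $h\ge h(K_n)\ge0$, and $\lambda-m\le n/2$ by Theorem 1. Hence it has $m=O(n)$. Lemma 4 with $\eta<\beta-1$ now gives $\beta m\le\lambda\le(1+\eta)m+C$. So we need only compare graphs with $m$ bounded in terms of $\alpha$. For these we claim that
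$$\lambda\le4\ \text{ if } m=1,\qquad \lambda\le m+2\ \text{ if }m\ge2. \tag{7}$$

If $m\ge1$ and $s=0$, the complement has all degrees even, so $m\ge3$. Deleting at most one 4-cycle or 5-cycle and applying Theorem B gives $\lambda\le5\le m+2$.

If $s>0$, take a maximum matching among the odd vertices. Join the $x$ unmatched odd vertices in pairs by paths of length two. Then replace one matching edge or path by a path that is 0, 1 or 2 edges longer, so that the number of remaining edges is divisible by 3. Use distinct vertices of degree $n-1$ as inner vertices throughout. Theorem B gives
$$\lambda\le(s+x)/2+2.$$
This proves (7) for $m=1$. For $m\ge2$ it suffices to check that $s+x\le2m$. If the non-edges form a matching, then $x=0$. Otherwise $s\le2m-2$, which settles $x\le2$. If $x\ge4$, each unmatched odd vertex lies in at least three non-edges, so $2m\ge s+2x$. This proves (7).

If $n\equiv5\pmod6$, the uncovered edges of a packing of $K_n$ form a graph with even degrees whose size is $1$ modulo 3. So $h(K_n)\ge4$, while (7) gives $h<4$ for every other candidate.

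If $n\equiv1,3\pmod6$, then Theorem B, (2) and (7) give $\lambda=0,2,4$ for $K_n,K_n^-,K_n^=$ respectively. Their values of $h$ are
$$0,\qquad 2-\beta,\qquad 4-2\beta.$$
The other graph with $m=2$ has $\lambda=1$: delete the edge joining its two odd vertices and apply Theorem B. For $m\ge3$, (7) gives $h\le2-(\beta-1)m<4-2\beta$. So only the three listed graphs can be extremal. Comparing their values finishes the proof, since $\beta-2$ has the same sign as $\alpha-4$. $\square$

## References

Bibliographic details not given in [3] are from memory.

1. J. Balogh and M. C. Wigal, *Packing edge disjoint cliques in graphs*, arXiv preprint, 2025.
2. B. Barber, D. Kühn, A. Lo and D. Osthus, *Edge-decompositions of graphs with high minimum degree*, Adv. Math. 288 (2016), 337–385.
3. A. Blumenthal, B. Lidický, Y. Pehova, F. Pfender, O. Pikhurko and J. Volec, *Sharp bounds for decomposing graphs into edges and triangles*, arXiv, 2019; Combin. Probab. Comput. 30 (2021).
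4. F. Dross, *Fractional triangle decompositions in graphs with large minimum degree*, SIAM J. Discrete Math. 30 (2016), 36–42.
5. P. Erdős, A. W. Goodman and L. Pósa, *The representation of a graph by set intersections*, Canad. J. Math. 18 (1966), 106–112.
6. E. Győri, *On the number of edge-disjoint triangles in graphs of given size*, in Combinatorics (Eger, 1987), North-Holland, 1988, 267–276.
7. E. Győri and Zs. Tuza, *Decompositions of graphs into complete subgraphs of given order*, Studia Sci. Math. Hungar. 22 (1987), 315–320.
8. P. E. Haxell and V. Rödl, *Integer and fractional packings in dense graphs*, Combinatorica 21 (2001), 13–38.
9. D. Král', B. Lidický, T. L. Martins and Y. Pehova, *Decomposing graphs into edges and triangles*, Combin. Probab. Comput. 28 (2019), 465–472.
10. M. Krivelevich, *On a conjecture of Tuza about packing and covering of triangles*, Discrete Math. 142 (1995), 281–286.
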